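# Rigorous Scaling Bounds in Short-time Critical Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove power-law bounds for the two-dimensional Ising and three-state Potts models after a quench to the critical point. They are uniform in the lattice size. They involve only $\beta/\nu$ and the equilibrium exponent $z$, which is the same for the Heat-bath and Metropolis algorithms. From any initial state the excess free energy per site is at most $t^{-2/z+o(1)}$. From any homogeneous initial state all scales below $t^{1/z-o(1)}$ are in equilibrium. The auto-correlation exponent obeys $\lambda\ge1+\beta/\nu$, an inequality previously derived from a scaling hypothesis. For the Ising model we also prove that damage spreads no further than $t^{3/2-2/z+o(1)}$, that the growth exponent of the second moment lies between the predicted $7/(4z)$ and $3-17/(4z)$, and that the initial slip exponent $\theta$ lies in an explicit interval.

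## 1 Introduction

A magnet that is cooled suddenly to its critical temperature equilibrates one length scale after another. Janssen, Schaub and Schmittmann [1] predicted from an $\epsilon$-expansion that this process is universal long before the whole system has relaxed. It should be governed by the equilibrium exponents $z$ and $\beta/\nu$ and by one new exponent $\theta$.

Okano, Schülke, Yamagishi and Zheng [2] tested this in two dimensions with the Heat-bath and Metropolis algorithms. With Heat-bath updates they found $\theta=0.191(1)$, $z=2.155(3)$ for the Ising model and $\theta=0.075(3)$, $z=2.196(8)$ for the three-state Potts model. Later simulations sharpened the Ising value to $z=2.1667(5)$ [3]. The known inequalities for the auto-correlation exponent, due to Fisher and Huse [4] and to Yeung, Rao and Desai [5], assume dynamic scaling.

The rigorous literature concerns mainly the long-time regime. The critical relaxation time is polynomial in the lattice size [6,7], and $z\ge2$ [8]. For the Ising model, polynomial decay in infinite volume is also known [6]. Closest in method to our work is that of Hu [9], who bounds the stationary auto-correlation by conditioning on a grid of mesh $m$, at an entropy cost of order $1/m$ per site. The recent results on quenches in [10] concern low temperature. We know of no proof that the equilibrium $z$ controls the observables of [2] with the exponents that scaling predicts.

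Our first aim is to prove such bounds for both models and both algorithms. The main step lowers the entropy cost of a grid from $m^{-1}$ to $m^{-2+o(1)}$, the value required by hyperscaling. This gives a version, with an error term, of the block factorization known under strong spatial mixing [11].

Our second aim is to obtain two-sided bounds for the Ising model. For this we bound the speed of damage spreading far from equilibrium. We combine spatially weighted entropies, in the spirit of Holley and Stroock [12], with the exponential weights of Davies [13].

Section 2 recalls the scaling laws and states the theorems. Section 3 treats both models, and section 4 the Ising model. Section 5 compares the results with the measurements and lists what remains unproved.

## 2 Scaling laws and their rigorous counterparts

Let $\mu$ be the critical $q$-state Potts measure, $q\in\{2,3\}$, on a torus with $N=L^2$ sites. We consider single-spin dynamics in continuous time with detailed balance. The rates are translation invariant, lie between two positive constants, and depend only on the updated site and its four neighbours. This includes Heat-bath and Metropolis with random updating.

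Write $P_t$ for the semigroup, $\nu_t$ for the law at time $t$, and $\mathcal E=\sum_x\mathcal E_x$ for the Dirichlet form. Let $\tau(\ell)$ be the largest inverse spectral gap on a square of side at most $\ell$, with periodic boundary conditions or arbitrary fixed boundary spins. Define
$$z=\inf\{b\ge2:\ \tau(\ell)=O(\ell^b)\},\qquad \xi=t^{1/z}.$$
This $z$ is finite [6,7], and the restriction $b\ge2$ is harmless by [8]. The forms $\mathcal E_x$ of any two of our dynamics are comparable, so $z$ does not depend on the algorithm.

Put $\Delta=\beta/\nu$, $\Lambda_r=[-r,r]^2$ and $\phi_y(i)=\delta_{\sigma_y,i}-1/q$. Up to normalization, the observables are
$$M(t)=\frac1N\sum_y\nu_t(\phi_y(1)),\qquad A(t)=\frac1N\sum_y\mathbb E\Big[\delta_{\sigma_y(0),\sigma_y(t)}-\frac1q\Big],\qquad S_r=\sum_{y\in\Lambda_r}\phi_y(1),$$
together with the second moment $M^{(2)}(t)$ of the magnetization per site. The excess free energy per site is the relative entropy $h(t)=H(\nu_t|\mu)/N$.

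For a disordered initial state with small magnetization $m_0$, the laws tested in [2] are
$$M\sim m_0t^\theta,\qquad A\sim t^{-\lambda/z}\ \ (\lambda=2-\theta z),\qquad NM^{(2)}\sim t^{(2-2\Delta)/z}.\tag{1}$$

Below, $\varepsilon>0$ is arbitrary and $t\ge t_0(\varepsilon)$. The positive constants $c,C$ may depend on $\varepsilon$ and on the rates, but not on $t$, $L$ or the initial state.

**Theorem 1.** *Let $q\in\{2,3\}$ and $t\le L^z$.*

*(a) For every initial state, $h(t)\le C\xi^{-2+\varepsilon}$. This also holds for $t>L^z$.*

*(b) For every initial state, $|M(t)|\le C\xi^{-\Delta+\varepsilon}$.*

*(c) For independent uniform initial spins, $|A(t)|\le C\xi^{-1+\varepsilon}$ and*
$$\frac1t\int_t^{2t}|A(s)|\,ds\le C\xi^{-1-\Delta+\varepsilon}.$$

*(d) Let the initial state be translation invariant and $1\le r\le\xi^{1-\varepsilon}$. Then the marginal of $\nu_t$ on $\Lambda_r$ has entropy at most $Ct^{-c}$ relative to that of $\mu$, and $|\nu_t(S_r^2)/\mu(S_r^2)-1|\le Ct^{-c}$.*

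For the Ising model we pass to $\mathbb Z^2$ with spins $\pm1$. We assume that the rates are attractive and symmetric under spin reversal, as they are for both algorithms. Start from independent spins of mean $m_0$, and at $m_0=0$ define
$$R(t)=\frac{\partial M(t)}{\partial m_0},\qquad \theta=\limsup_{t\to\infty}\frac{\log R(t)}{\log t},\qquad \chi(t)=\sum_y\nu_t(\sigma_0\sigma_y)=\lim_{L\to\infty} NM^{(2)}(t).$$

**Theorem 2.** *Let $q=2$ and $\kappa=\min\{1,\,3/2-2/z\}$.*

*(a) Take any two configurations that differ only at the origin, and run them with the order-preserving coupling. The probability that at time $t$ they differ anywhere outside $\Lambda_{t^{\kappa+\varepsilon}}$ is at most $Ce^{-t^c}$.*

*(b) $-1-\kappa/8\le\theta\le\kappa-1/(8z)$.*

*(c) $c\,t^{7/(4z)-\varepsilon}\le\chi(t)\le C\,t^{2\kappa-1/(4z)+\varepsilon}$.*

The lower exponent in (c) is the one predicted in (1). The upper exponent exceeds it by at most $3(z-2)/z$.

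We use two facts about the critical random-cluster (FK) model.

**(F1)** Consider a ring of width $k$ around a rectangle with sides at most $Jk$. With probability at least $c_J>0$ no open path crosses the ring, whatever the boundary condition [14].

**(F2)** In $\Lambda_n$ with wired boundary, the origin is connected to the boundary with probability $n^{-\Delta+o(1)}$. The two-point function in the plane is $|y|^{-2\Delta+o(1)}$. Here $\Delta=1/8$ for $q=2$ [15] and $\Delta=2/15$ for $q=3$.

The value for $q=3$ rests on recent preprints; see [16, eq. (7) and Corollary 1.3]. Theorem 1(a) does not use (F2). Parts (b) and (c) use only the one-arm upper bound, with whatever exponent $\Delta<1/2$ is available.

We often use the entropy inequality $\nu(X)\le H(\nu|\mu)+\log\mu(e^X)$. Call $X$ *$v$-subgaussian* if $\log\mu(e^{sX})\le vs^2/2$ for all real $s$. Then
$$\nu(X)^2\le2vH(\nu|\mu).\tag{2}$$
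For centred $X$, being $v$-subgaussian is equivalent to $\mu(e^{X^2/v})\le e$, up to an absolute factor in $v$.

## 3 The Ising and Potts models

### 3.1 Free energy

Write $\mu_B^\zeta$ for the Gibbs measure in $B$ with boundary spins $\zeta$.

**Lemma 1.** *Let $S$ be a rectangle with sides at most $Jk$, and let $B$ be its $k$-neighbourhood in the maximum norm. Then $\mu_B^\zeta(\alpha)\le C_J\,\mu_B^{\zeta'}(\alpha)$ for all $\zeta,\zeta'$ and all configurations $\alpha$ on $S$.*

*Proof.* We may assume that $k$ is large. It suffices to show that the partition function $Z(\alpha,\zeta)$ of $B\setminus S$ is, up to bounded factors, a function of $\alpha$ times a function of $\zeta$.

Let $\mathsf P$ be the FK measure on the edges touching $B\setminus S$, with $S$ and $B^c$ wired separately. Let $D$ be the event that no open path joins differently coloured sites of $S\cup B^c$. By the FK expansion, $Z(\alpha,\zeta)$ is proportional to $\mathsf P(D)$ up to a factor at most $q$.

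Split the edges into three concentric rings of comparable width, numbered outwards. Let $N_i$ be the event that ring $i$ is not crossed. Let $D_1$ be the event that no open path in ring 1 joins differently coloured sites of $S$. Define $D_3$ likewise for ring 3 and $B^c$. All these events are decreasing, and
$$D_1\cap D_3\cap N_1\cap N_3\subset D\subset D_1\cap D_3 .$$
The FKG inequality and (F1) give $\mathsf P(D)\ge c\,\mathsf P(D_1)\mathsf P(D_3)$.

Let $\mathsf P^0$ be the measure on rings 1 and 2 with $S$ wired and the outer boundary free. Comparison of boundary conditions gives $\mathsf P(D_1|D_3)\le\mathsf P^0(D_1)$. Now explore the open clusters of the vertices of ring 3. On $N_2$ the unexplored graph contains ring 1 and has a free outer boundary. Hence $\mathsf P(D_1)\ge\mathsf P(N_2)\mathsf P^0(D_1)$, and so $\mathsf P(D)\le C\,\mathsf P(D_1)\mathsf P(D_3)$.

Since $D_1$ involves only $\alpha$ and $D_3$ only $\zeta$, the lemma follows. ∎

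Let $V$ be a torus, a square with fixed boundary spins, or the plane. Let $\pi$ be its Gibbs measure and $\nu=f\pi$ a probability measure. Denote by $\mathrm{Ent}_B$ the $\nu$-average of the relative entropy between the conditional laws of $\nu$ and $\pi$ in $B$, given the spins outside $B$. By the chain rule, $\mathrm{Ent}_B$ increases with $B$.

**Lemma 2.** *Let $U=V$ if $V$ is finite, and let $U$ be any square otherwise. Suppose that $U$ has side $\ell\ge4m$, and let $\delta>0$. There is a family of squares $B\subset V$ of side at most $2m$, lying within distance $4m$ of $U$ and covering no site more than $C_\delta\log(2m)$ times, such that*
$$H(\nu_U|\pi_U)\le\sum_B\mathrm{Ent}_B+C_\delta\,\ell^2m^{\delta-2}.$$

*Proof.* We reveal the spins in stages and apply the chain rule. Suppose that $W$ has been revealed, that $S$ comes next, and that $S\subset B$ with $B\cap W=\emptyset$. Then $\pi_{S|W}$ is an average of the laws $\pi_{S|B^c}$. If $S$ and $B$ are as in Lemma 1, convexity bounds the cost of the stage by
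$$\mathbb E H(\nu_{S|W}|\pi_{S|W})\le\mathbb E H(\nu_{S|B^c}|\pi_{S|W})\le\mathrm{Ent}_B+C.\tag{3}$$
A single site can always be revealed at cost $C$.

Take a grid with spacings in $[m,2m]$, counting any fixed boundary as grid lines. Keep the cells whose closures meet $U$. First reveal their corners. Each side is now an unrevealed segment of length $n<2m$. Fix an integer $J\ge4$ with $\log2/\log J\le\delta$, and treat each segment as follows.

* If $n<J$, reveal its sites one by one.
* Otherwise put $k=\lfloor n/J\rfloor$ and reveal the middle part $S$, leaving $k$ sites at each end. The $k$-neighbourhood $B$ of $S$ meets the grid only in the segment, so (3) applies. Then repeat the procedure on the two end pieces.

The unrevealed part shrinks like a Cantor set. The number of stages satisfies $T(n)\le1+2T(\lfloor n/J\rfloor)$, so each side needs at most $C_\delta m^\delta$ stages. There are $O(\ell^2/m^2)$ sides.

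Finally reveal the interior of each cell, with $S=B$ equal to that interior. By the Markov property this costs at most $\mathrm{Ent}_B$.

Enlarge each rectangle $B$, in its short direction, to a square inside $V$. The squares belonging to one side and one depth of the recursion are disjoint, and the depth is $O(\log 2m)$. This gives the covering bound. ∎

Let $\tau_{LS}(\ell)$ be the best constant in the logarithmic Sobolev inequality $\mathrm{Ent}_\pi(g^2)\le\tau_{LS}\,\mathcal E(g)$, maximized over the same domains as $\tau(\ell)$.

**Lemma 3.** *$\tau_{LS}(\ell)\le C_\delta\,\ell^{z+\delta}$ for every $\delta>0$.*

*Proof.* Rothaus' inequality [17] states that $\mathrm{Ent}_\pi(g^2)\le\mathrm{Ent}_\pi((g-\pi g)^2)+2\mathrm{Var}_\pi g$. Hence an inequality $\mathrm{Ent}_\pi(g^2)\le a\,\mathcal E(g)+b\,\pi(g^2)$ for all $g$ implies a logarithmic Sobolev constant at most $a+(b+2)\tau$.

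The choice $a=0$, $b=C\ell^2$ shows that $z'=\limsup\log\tau_{LS}(\ell)/\log\ell$ is finite. Lemma 2 with $m=\lceil\ell^{1-\delta}\rceil$ allows $a=C\tau_{LS}(2m)\log\ell$ and $b=C\ell^{3\delta}$. Therefore $z'\le\max\{(1-\delta)z',\,z+3\delta\}$ for every small $\delta$, which forces $z'\le z$. ∎

Together, Lemmas 2 and 3 give
$$H(\nu_U|\pi_U)\le Cm^{z+\delta}\sum_{\mathrm{dist}(x,U)\le4m}\mathcal E_x(\sqrt f)+C\ell^2m^{\delta-2}.\tag{4}$$

*Proof of Theorem 1(a).* Take $m=\lfloor\xi^{1-\delta}\rfloor$, so that $m^{z+\delta}\le t\xi^{-\delta}$. If $m\le L/4$, then (4) applies to the whole torus. If $m>L/4$, it holds without its last term by Lemma 3. With $f_t=d\nu_t/d\mu$ we get
$$h'\le-\frac4N\mathcal E(\sqrt{f_t})\le-c\,m^{-z-\delta}\,(h-Cm^{\delta-2}).$$
Since $h(0)\le C$, it follows that $h(t)\le Cm^{\delta-2}+Ce^{-c\xi^\delta}$. Choose $\delta$ small. ∎

### 3.2 Magnetization

Fix $0<\Delta'<\Delta$. Fixed boundary spins correspond to the wired FK measure conditioned on a decreasing event. So (F2) and FKG give $|\mu^\zeta_{\Lambda_n}(\phi_0(i))|\le Cn^{-\Delta'}$ for all $\zeta$.

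Let $m_k=L/2^k$, and let $G_k$ be the set of sites with at least one coordinate of the form $\lfloor jm_k\rfloor$. These grids are nested, and $G_k$ is the whole torus once $m_k\le1$. Put $U_y^k(i)=\mu(\phi_y(i)|\sigma_{G_k})$. Then $|U^k_y(i)|\le C(1+\mathrm{dist}(y,G_k))^{-\Delta'}$. Since $2\Delta'<1$, every square $Q$ of side $\rho\ge m_k$ satisfies
$$\sum_{y\in Q}\max_i|U_y^k(i)|^p\le C\rho^2m_k^{-p\Delta'},\qquad p=1,2.\tag{5}$$

For colours $(i_y)$ and a level $k_0$ with $m_{k_0}\le\rho$, decompose
$$\sum_{y\in Q}\phi_y(i_y)=Y+\sum_{k\ge k_0}\ \sum_{B\text{ cell of }G_k}X_B,\tag{6}$$
$$Y=\sum_{y\in Q}U^{k_0}_y(i_y),\qquad X_B=\sum_{y\in B\cap Q}(U_y^{k+1}-U_y^k)(i_y).$$
Here a cell means a component of the complement of $G_k$.

Under $\mu$, given $\sigma_{G_k}$, the variables $X_B$ of level $k$ are independent, centred and bounded by $Cm_k^{2-\Delta'}$. By Hoeffding's lemma their sum is $C\rho^2m_k^{2-2\Delta'}$-subgaussian. By Hölder's inequality the square roots of these parameters add over $k$. Thus
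$$|Y|\le C\rho^2m_{k_0}^{-\Delta'},\qquad \sum_{k,B}X_B\ \text{ is }\ C\rho^2m_{k_0}^{2-2\Delta'}\text{-subgaussian.}\tag{7}$$

*Proof of Theorem 1(b).* Let $Q$ be the torus, $i_y=1$ and $\xi/2<m_{k_0}\le\xi$. By (2) and (7),
$$|M(t)|\le C\xi^{-\Delta'}+C\xi^{1-\Delta'}\sqrt{h(t)}.$$
Apply part (a) and take $\Delta'$ close to $\Delta$. ∎

### 3.3 Auto-correlation

*Proof of Theorem 1(c).* Let $\eta$ be the initial configuration and $\sigma$ the configuration at a time $s\in[t,2t]$. Write $f_s^\eta\mu$ for the law of $\sigma$ given $\eta$. Part (a) bounds both the mutual information and the dissipation:
$$I(\eta;\sigma)\le\mathbb E H(f^\eta_s\mu|\mu)\le CN\xi^{\delta-2},\qquad \frac1t\int_t^{2t}\mathbb E\,\mathcal E\big(\sqrt{f_s^\eta}\big)\,ds\le CN\xi^{\delta-2-z}.\tag{8}$$

We have $NA(s)=\mathbb E\sum_y\phi_y(\eta_y)$. For fixed $\sigma$ and uniform $\eta$, the terms are independent and centred. Apply (2) with the product of the laws of $\eta$ and $\sigma$ as reference measure. This gives $N|A(s)|\le C\sqrt{NI(\eta;\sigma)}$, which is the first claim.

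For the second claim, use (6) on the torus with $i_y=\eta_y$ and $\xi/2<m_{k_0}\le\xi$. Since $\sum_iU^k_y(i)=0$, the same argument together with (5) gives
$$|\mathbb EY|\le C\sqrt{N\xi^{-2\Delta'}I(\eta;\sigma)}\le CN\xi^{-1-\Delta'+\delta}.$$

Now fix a level, put $m=m_k$ and $v=Cm^{2-2\Delta'}$, and define
$$W_B(\eta_B,\sigma)=\log\mu_B^\sigma\big(e^{X_B^2/v}\big)\ge0 .$$
By (5) and Hoeffding's lemma, the average of $e^{W_B}$ over uniform $\eta_B$ is at most $e$, for every $\sigma$. The entropy inequality gives $\mathbb EW_B\le1+I(\eta_B;\sigma)$. The blocks $\eta_B$ are independent, so $\sum_BI(\eta_B;\sigma)\le I(\eta;\sigma)$. Since $m\le\xi$, it follows that
$$\sum_B\mathbb E(1+W_B)\le CNm^{-2}\xi^\delta .$$

Condition on $\eta$ and on $\sigma$ outside $B$. Under $\mu_B^\sigma$ the variable $X_B$ is centred. By Jensen's inequality, $\mu^\sigma_B\big(e^{X_B^2/(v(1+W_B))}\big)\le e$. So $X_B$ is $Cv(1+W_B)$-subgaussian. From (2) and the Cauchy–Schwarz inequality,
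$$|\mathbb EX_B|^2\le Cv\;\mathbb E(1+W_B)\;\mathbb E\,\mathrm{Ent}_B ,$$
where $\mathrm{Ent}_B$ refers to $f^\eta_s\mu$.

Enlarging the cells to squares and using Lemma 3 gives $\sum_B\mathrm{Ent}_B\le Cm^{z+\delta}\mathcal E(\sqrt{f_s^\eta})$. Hence
$$\Big|\sum_B\mathbb EX_B\Big|\le C\,m^{z/2-\Delta'}\,\xi^\delta\,\Big(N\,\mathbb E\,\mathcal E\big(\sqrt{f^\eta_s}\big)\Big)^{1/2}.$$
By (8), the time average of the right side is at most $CN(m/\xi)^{z/2-\Delta'}\xi^{-1-\Delta'+2\delta}$. The sum over levels is geometric, and the claim follows. ∎

### 3.4 Second moment

*Proof of Theorem 1(d).* Fix a configuration $\alpha$ on $\Lambda_r$ and consider the oscillation of $\zeta\mapsto\mu^\zeta_{\Lambda_n}(\alpha)$. By Lemma 1 it is at most $C\mu(\alpha)$ when $n=2r$.

The marginals of the measures $\mu^\zeta_{\Lambda_{4n}}$ on $\Lambda_{n+1}$ have a common component of mass $c$, again by Lemma 1. So the oscillation contracts by a factor $1-c$ whenever $n$ is multiplied by four. Thus, for $\ell\ge2r$,
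$$\mu^\zeta_{\Lambda_\ell}(\alpha)\le\big(1+C(r/\ell)^c\big)\,\mu(\alpha).$$

Take $\ell=\lfloor\xi^{1-\varepsilon/2}\rfloor$ and place $n\ge cN/\ell^2$ disjoint, non-adjacent translates of $\Lambda_\ell$ in the torus. By the Markov property, the joint $\mu$-law of the central copies of $\Lambda_r$ is at most $(1+C(r/\ell)^c)^n$ times the product of its marginals. Entropy relative to a product measure is superadditive. By translation invariance, the relative entropy $H_r$ on $\Lambda_r$ therefore satisfies
$$H_r\le C\ell^2h(t)+C(r/\ell)^c\le Ct^{-c}.$$

Next use (7) with $Q=\Lambda_r$ and $m_{k_0}$ of order $r$. It gives
$$\mu(e^X)\le e,\qquad X=S_r^2/(Cr^{4-2\Delta'}).\tag{9}$$
Consequently $\log\mu(e^{s(X-\mu X)})\le Cs^2$ for $|s|\le1/2$. The entropy inequality yields $|\nu_t(X)-\mu(X)|\le C(\sqrt{H_r}+H_r)$.

By (F2) and Lemma 1, $\mu(S_r^2)=r^{4-2\Delta+o(1)}$. Taking $\Delta'$ close enough to $\Delta$ completes the proof. ∎

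## 4 The Ising model

We now work on $\mathbb Z^2$. Parts (b) and (d) of Theorem 1, and also (9), carry over by letting $L\to\infty$.

Let $c_x$ be the flip rate at $x$, and let $g^x$ be $g$ evaluated with the spin at $x$ reversed. Then $\mathcal E_x(g)=\frac12\mu(c_x(g^x-g)^2)$. Let $\nabla_xg$ be the value of $g$ at $\sigma_x=+1$ minus its value at $\sigma_x=-1$. Put $|||g|||=\sum_x\|\nabla_xg\|_\infty$ and $\partial_r=\Lambda_r\setminus\Lambda_{r-1}$.

We use three standard facts from [18].

* *Light cone.* A disturbance reaches a given site at distance $n$ within time $s$ with probability at most $Ce^{Cs-n}$.
* *Positive correlations.* Starting from a product measure, $\nu_t$ has positive correlations.
* *Monotonicity.* $P_s$ preserves increasing functions.

The functions $\frac12\sum_y\|\nabla_yg\|_\infty\sigma_y\pm g$ are increasing. So monotonicity gives
$$|\nabla_xP_sg|\le\tfrac12\sum_y\|\nabla_yg\|_\infty\,\nabla_xP_s\sigma_y.\tag{10}$$

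### 4.1 Damage spreading

We first show that the dynamics is at most diffusive in equilibrium. We then show that events which are very unlikely in equilibrium remain unlikely after a quench. Both steps rely on the following lemma. Put $\gamma_r=\log^2(r+2)$.

**Lemma 4.** *Condition on a configuration $\alpha$ in $\Lambda_r$. For $x\in\partial_r$, let $\psi_x$ be a function of the neighbours of $x$ outside $\Lambda_r$, bounded by a fixed constant. Then, for every function $g$ and every law $\nu$ of the spins in $\Lambda_{r+1}$,*
$$\sum_x\mathrm{Cov}_\mu(g,\psi_x|\alpha)^2\le C\gamma_r\mathrm{Var}_\mu(g|\alpha),$$
$$\sum_x\big(\nu(\psi_x|\alpha)-\mu(\psi_x|\alpha)\big)^2\le C\gamma_rH\big(\nu(\cdot|\alpha)\,\big|\,\mu(\cdot|\alpha)\big).$$

*Proof.* The corners are handled by the Cauchy–Schwarz and Pinsker inequalities. Every other $\psi_x$ is an affine function of one exterior spin, and these spins are distinct.

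It suffices to show that their covariance matrix has norm at most $C\gamma_r$ in every external field. This gives the first inequality directly. It also makes every centred linear combination with coefficient vector $b$ a $C\gamma_r|b|^2$-subgaussian variable, so (2) gives the second.

By FKG and the inequality of Ding, Song and Sun [19], each covariance in an arbitrary field lies between zero and the zero-field correlation on the same graph. Here that graph is $\mathbb Z^2\setminus\Lambda_r$ with free boundary.

Divide the exterior spins into $O(\log(r+2))$ straight pieces, each either a single site or no longer than its distance to the corners. From a flat free boundary, the FK one-arm probability to distance $n$ is at most $Cn^{-1/2}$, whatever the remaining boundary conditions [15, §5.4]. A connection between two sites of one piece at distance $n$ requires two such arms in disjoint half-boxes. Their correlation is therefore at most $C/n$.

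Each diagonal block of the matrix thus has norm $O(\log(r+2))$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. ∎

Let $P_s^{(n)}$ be the semigroup that updates only the sites of $\Lambda_n$. For large $u$ take $n=\lceil C_0u\rceil$. By the light cone, $C_0$ can be fixed so that $\|P_s\sigma_0-P^{(n)}_s\sigma_0\|_\infty\le e^{-u}$ for all $s\le u$.

**Lemma 5.** *Let $s\le u$, $g=P_s^{(n)}\sigma_0$ and $g_r=\mu(g|\sigma_{\Lambda_r})$. For all $r\ge1$,*
$$V_r:=\mu\big((g-g_r)^2\big)\le u^2\exp\Big(-\frac{c\,r^2}{u\log^2u}\Big).$$

*Proof.* We have $V_r=0$ for $r>n$. Put $g_r=0$ for $r<0$. Let $E_r=\sum_{x\in\partial_r}\mathcal E_x(g)$ for $0\le r\le n$, and $E_r=0$ otherwise. Differentiating in $s$,
$$V_r'=-2\sum_{x\in\Lambda_n}\mathcal E_x(g,g-g_r).$$
A site outside $\Lambda_r$ contributes $-2\mathcal E_x(g)$. A site of $\Lambda_{r-1}$ contributes $-2\mathcal E_x(g-g_r)\le0$. A site of $\partial_r$ contributes at most $2\sqrt{\mathcal E_x(g)\mathcal E_x(g_r)}$.

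For $x\in\partial_r$, let $\psi_x$ be the density of the exterior law $\mu(d\omega|\alpha^x)$ with respect to $\mu(d\omega|\alpha)$. It satisfies the hypothesis of Lemma 4, and
$$g_r(\alpha^x)-g_r(\alpha)=\int\big(g(\alpha^x,\omega)-g(\alpha,\omega)\big)\mu(d\omega|\alpha^x)+\mathrm{Cov}_\mu(g_{r+1},\psi_x|\alpha).$$
Hence $\sum_{x\in\partial_r}\mathcal E_x(g_r)\le CE_r+C\gamma_n(V_r-V_{r+1})$ for $0\le r\le n$. It follows that
$$V_r'\le-2\sum_{j>r}E_j+CE_r+C\sqrt{\gamma_nE_r(V_r-V_{r+1})}.$$

Set $\mathcal V=\sum_{r\in\mathbb Z}e^{r/\ell}V_r$, with $\ell$ larger than a suitable constant. In $\mathcal V'$, the first term above gives $E_r$ a coefficient at most $-\ell e^{r/\ell}$. Completing the square,
$$\mathcal V'\le\frac{C\gamma_n}\ell\sum_re^{r/\ell}(V_r-V_{r+1})\le\frac{C\gamma_n}{\ell^2}\mathcal V .$$
Initially $\mathcal V\le\ell$, so $V_r\le\ell\exp(-r/\ell+C\gamma_nu/\ell^2)$. For $r\le n$ choose $\ell=2C\gamma_nu/r$, which lies between $c\gamma_n$ and $u^2$. ∎

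**Lemma 6.** *Let $\ell\ge\sqrt t$, and let $\mathcal A$ be a nonempty event determined by the spins in $\Lambda_\ell$. For every initial configuration, $p=\nu_t(\mathcal A)$ satisfies*
$$\log\frac1{\mu(\mathcal A)}\le C\log\frac1p+C\ell^2t^{-2/z+\varepsilon}.$$

*Proof.* **Step 1: tilting the process.** For $s\le t$ put $g_s=P_{t-s}(p+1_{\mathcal A})/(2p)$ and $\tilde\nu_s=g_s\nu_s$. These are probability measures, and $\tilde\nu_t(\mathcal A)\ge1/2$. They evolve with the rates $\tilde c_x=c_xg_s^x/g_s$.

Let $\Phi(v)=v\log v-v+1$ and $k_x=\tilde\nu_s\big(c_x\Phi(\tilde c_x/c_x)\big)$. Differentiation gives $\frac d{ds}\nu_s(g_s\log g_s)=\sum_xk_x$. Since $g_t\le1/p$,
$$\int_0^t\sum_xk_x\,ds\le\log(1/p).\tag{11}$$

Let $f_r$ be the density of $\tilde\nu_s$ relative to $\mu$ on $\Lambda_r$, and let $H_r=\mu(f_r\log f_r)$. Then
$$H_r'=\sum_{x\in\Lambda_r}\tilde\nu_s\big(\tilde c_x\log(f_r^x/f_r)\big).$$
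Young's inequality gives $vw\le K\Phi(v)+K(e^{w/K}-1)$ for any $K>0$. So the term of $x$ is at most
$$Kk_x+K\,\tilde\nu_s\big(c_x[(f_r^x/f_r)^{1/K}-1]\big).\tag{12}$$
For $x\in\Lambda_{r-1}$ take $K=2$. By detailed balance, (12) then equals $2k_x-2\mathcal E_x(\sqrt{f_r})$.

**Step 2: boundary sites.** For $x\in\partial_r$ take $K=r$. For a configuration $\alpha$ on $\Lambda_r$ define
$$a=\tilde\nu_s(c_x1_\alpha),\quad b=\tilde\nu_s(c_x1_{\alpha^x}),\quad e_x(\alpha)=\log\frac{\tilde\nu_s(c_x|\alpha)}{\mu(c_x|\alpha)},\quad d=e_x(\alpha)-e_x(\alpha^x).$$
The function $e_x$ is bounded. Detailed balance gives $f_r(\alpha^x)/f_r(\alpha)=e^db/a$. The pair $\{\alpha,\alpha^x\}$ therefore contributes
$$r\big[a^{1-1/r}b^{1/r}e^{d/r}+b^{1-1/r}a^{1/r}e^{-d/r}-a-b\big]\le|a-b||d|+\frac Cr(a+b)d^2$$
to the second term of (12). The inequality holds because the two geometric means lie between $a$ and $b$ and have sum at most $a+b$.

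For any $\omega>0$ we have
$$|a-b||d|\le\omega r(\sqrt a-\sqrt b)^2+\frac{(a+b)d^2}{2\omega r},$$
$$(a+b)d^2\le C\big[a\,e_x(\alpha)^2+b\,e_x(\alpha^x)^2+(\sqrt a-\sqrt b)^2\big].$$
By Cauchy–Schwarz, the sum of $(\sqrt a-\sqrt b)^2$ over all pairs is at most $\mathcal E_x(\sqrt{f_j})$, for every $j>r$. Lemma 4 with $\psi_x=c_x$, together with the chain rule, gives
$$\sum_{x\in\partial_r}\tilde\nu_s(e_x^2)\le C\gamma_r(H_{r+1}-H_r).$$

Put $D_r=\sum_{x\in\Lambda_{r-1}}\mathcal E_x(\sqrt{f_r})$. For large $r$ we have shown that
$$H_r'\le-2D_r+2\sum_{x\in\Lambda_{r-1}}k_x+r\sum_{x\in\partial_r}\Big[k_x+2\omega\inf_{j>r}\mathcal E_x(\sqrt{f_j})\Big]+\frac{C_\omega\gamma_r}r(H_{r+1}-H_r).\tag{13}$$

**Step 3: summing over boxes.** For $r\ge\ell$ let $w_r=\ell^3r^{-4}$. Put $\mathcal H=\sum w_rH_r$ and $\mathcal D=\sum w_rD_r$. Both sums converge, since $H_r,D_r\le Cr^2$.

Multiply (13) by $w_r$ and sum. We have $\sum_{j>r}w_j\ge c\,rw_r$, so for a small fixed $\omega$ the terms with the infimum total at most $\mathcal D$. Each $k_x$ receives a bounded weight. Summation by parts bounds the last term by $C\gamma_\ell\ell^{-2}\mathcal H$. Thus
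$$\mathcal H'\le-\mathcal D+C\gamma_\ell\ell^{-2}\mathcal H+C\sum_xk_x .$$

Apply (4) with $U=\Lambda_r$, $f=f_{2r}$ and $m=\lfloor\xi^{1-\delta}\rfloor$. This is allowed because $z\ge2$ makes $m$ much smaller than $\ell$. Since $w_r=16w_{2r}$, we obtain
$$\mathcal H\le T\mathcal D+C\ell^2m^{\delta-2},\qquad T=Ct\xi^{-\delta}.$$
Because $\ell\ge\sqrt t$, we have $C\gamma_\ell\ell^{-2}\le1/(2T)$. Also $\mathcal H(0)\le C\ell^2$. Gronwall's inequality and (11) give
$$\mathcal H(t)\le C\ell^2m^{\delta-2}+C\log(1/p).$$
On the other hand, $\mathcal H(t)\ge cH_\ell(t)$, and $\tilde\nu_t(\mathcal A)\ge1/2$ implies $H_\ell(t)\ge\frac12\log(1/\mu(\mathcal A))-\log2$. Choose $\delta$ small. ∎

*Proof of Theorem 2(a).* If $z\ge4$, the claim follows from the light cone. Let $z<4$ and fix a small $\delta>0$. For a large time $s$, put $u(s)=s^{2/z-3\delta}$ and $r_j=2^j\lceil\sqrt s\rceil$.

Let $u'\le u=u(s)$, and let $g=P^{(n)}_{u'}\sigma_0$ as in Lemma 5. Consider the events
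$$\mathcal A_j=\big\{|g_{r_{j+1}}-g_{r_j}|>e^{-s^\delta}\big\}.$$
Since $r_j^2/u\ge s^{3\delta}$, Lemma 5 and Chebyshev's inequality give $\mu(\mathcal A_j)\le\exp(-r_j^2s^{-2/z+2\delta})$. Lemma 6 with $\varepsilon=\delta$ then gives $\nu_s(\mathcal A_j)\le\exp(-cs^{2\delta})$.

The difference $g-g_{r_0}$ is a telescoping sum with $O(\log s)$ terms. So, for every initial configuration,
$$\nu_s\big(|P_{u'}\sigma_0-g_{r_0}|\big)\le e^{-s^\delta/2}.\tag{14}$$
The function $g_{r_0}$ does not depend on the initial configuration. By translation, the same estimate holds around every site.

Let $\sigma^+\ge\sigma^-$ be the two copies. Let $\mathcal G$ be the event that at time $s$ they agree outside $\Lambda_\rho$. For $y\notin\Lambda_{\rho+r_0}$, the ordering and the Markov property give
$$\mathbb P\big(\mathcal G,\ \sigma_y^+(s+u')\ne\sigma_y^-(s+u')\big)=\tfrac12\mathbb E\big[1_{\mathcal G}\big(P_{u'}\sigma_y(\sigma^+(s))-P_{u'}\sigma_y(\sigma^-(s))\big)\big]\le e^{-s^\delta/2}.$$
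The last step uses (14) for each copy, and the fact that on $\mathcal G$ the translate of $g_{r_0}$ to $y$ takes the same value on both.

Start at $s_0=\sqrt t$ with the light-cone radius $\rho_0=C\sqrt t$. Iterate with
$$s_{i+1}=\min\{t,\,s_i+u(s_i)\},\qquad \rho_{i+1}=\rho_i+\lceil\sqrt{s_i}\rceil .$$
There are at most $t$ steps. At each step we take a union bound over $y\in\Lambda_{Ct}$ and use the light cone outside this box. The total failure probability is at most $Ce^{-t^c}$. The final radius is at most
$$C\sqrt t+C\int_0^{2t}s^{1/2-2/z+3\delta}ds\le Ct^{\kappa+3\delta}.\qquad∎$$

Combining part (a) with the light cone, we get
$$\|\nabla_xP_s\sigma_y\|_\infty\le Ce^{-|x-y|^c}\qquad\text{for } s\le t,\ |x-y|\ge t^{\kappa+\varepsilon}.\tag{15}$$

From now on $\nu_0$ is uniform. For local functions $g,g'$,
$$\mathrm{Cov}_{\nu_t}(g,g')=\mathrm{Cov}_{\nu_0}(P_tg,P_tg')+\int_0^t\sum_x\nu_{t-s}\big(c_x\,\nabla_xP_sg\,\nabla_xP_sg'\big)\,ds .$$
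Revealing the initial spins one at a time bounds the first term by $\sum_x\|\nabla_xP_tg\|_\infty\|\nabla_xP_tg'\|_\infty$. If the supports of $g$ and $g'$ are at distance $D\ge2t^{\kappa+\varepsilon}$, then (10) and (15) give
$$|\mathrm{Cov}_{\nu_t}(g,g')|\le C\,|||g|||\;|||g'|||\;e^{-D^c}.\tag{16}$$

### 4.2 Magnetization

*Proof of Theorem 2(b).* Differentiating the product measure in $m_0$ gives
$$R(t)=\sum_x\nu_0(\sigma_xP_t\sigma_0)=\tfrac12\sum_x\nu_0(\nabla_xP_t\sigma_0).$$
By (15), the sites with $|x|>t^{\kappa+\varepsilon}$ contribute $O(1)$. By the Cauchy–Schwarz and Bessel inequalities, the others contribute at most $Ct^{\kappa+\varepsilon}\|P_t\sigma_0\|_\infty$. By monotonicity, this norm is the magnetization from the all-plus state. Theorem 1(b) bounds it by $Ct^{-1/(8z)+\varepsilon}$. This proves the upper bound.

For the lower bound, (10) shows that every local $F$ satisfies
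$$\Big|\frac d{ds}\nu_s(F)\Big|\le C\sum_x\nu_0(|\nabla_xP_sF|)\le C\,|||F|||\,R(s).$$
By Theorem 1(d), $\nu_s(F)\to\mu(F)$. Therefore
$$|\mu(F)-\nu_t(F)|\le C\,|||F|||\int_t^\infty R(s)\,ds.\tag{17}$$

Let $\rho=\lceil t^{\kappa+\varepsilon}\rceil$. Take the total spins of $\Lambda_\rho$ and of its translate by $(5\rho,0)$. Truncate each at $\pm\rho^{15/8+\varepsilon}$, and let $F$ be their product. Then $|||F|||\le C\rho^{31/8+\varepsilon}$.

By (9) the truncation has a negligible effect under $\mu$, so (F2) gives $\mu(F)\ge\rho^{15/4-\varepsilon}$. By spin reversal and (16), $\nu_t(F)=o(1)$. Hence (17) gives
$$\int_t^\infty R(s)\,ds\ge c\,\rho^{-1/8-2\varepsilon}.$$
For small $\varepsilon$ and large $t$, this is incompatible with $\theta<-1-\kappa/8$. ∎

### 4.3 Second moment

*Proof of Theorem 2(c).* Let $r=\lfloor\xi^{1-\varepsilon}\rfloor$. Theorem 1(d) gives $\nu_t(S_r^2)=r^{15/4+o(1)}$. All spin correlations are nonnegative, so
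$$\chi(t)\ge\nu_t(S_r^2)/|\Lambda_r|=r^{7/4+o(1)} .$$

For the upper bound put $\rho=\lceil2t^{\kappa+\varepsilon}\rceil$. By (16) and positivity, $\chi(t)\le1+C\rho^{-2}\nu_t(S_{2\rho}^2)$. Cover $\Lambda_{2\rho}$ by $C(\rho/r)^2$ translates of $\Lambda_r$. Positivity and the triangle inequality in $L^2$ give $\nu_t(S_{2\rho}^2)\le C(\rho/r)^4\nu_t(S_r^2)$. Hence
$$\chi(t)\le1+\rho^2r^{-1/4+o(1)}.$$
Since $\varepsilon$ is arbitrary, both bounds follow. ∎

## 5 Conclusions

We have bounded the short-time observables in terms of equilibrium exponents, without a scaling hypothesis and with the same exponents for both algorithms.

Theorem 1(c) establishes $\lambda\ge1+\beta/\nu$ whenever the auto-correlation follows a power law. The exponent $\theta=(2-\lambda)/z$ read off from $A(t)$ is then at most $7/16$ for the Ising model and $13/30$ for the Potts model.

The exponent in Theorem 1(a) is optimal if, as expected, periodic boundary conditions already realize $z$. Indeed, a uniform bound $h\le Ct^{-b}$ makes the torus mix in time $O(L^{2/b})$, by Pinsker's inequality.

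The table evaluates the bounds at the Heat-bath values of $z$ from [2] and compares them with the measurements reported there.

| Exponent | Proved bound | At the measured $z$ | Measured in [2] |
|---|---|---|---|
| Ising, second moment | $[\,7/(4z),\ 3-17/(4z)\,]$ | $[0.812,\ 1.028]$ | 0.817(7) |
| Ising, $\lambda/z$ | $\ge9/(8z)$ | $\ge0.522$ | 0.737(1) |
| Potts, $\lambda/z$ | $\ge17/(15z)$ | $\ge0.516$ | 0.836(2) |
| Ising, $\theta$ from $M(t)$ | $[-1-\kappa/8,\ \kappa-1/(8z)]$ | $[-1.072,\ 0.514]$ | 0.191(1) |

These results are inequalities, and they do not prove the full picture (1). We have not shown that the exponents exist as limits, that $\theta>0$, or that $\theta$ itself is the same for the two algorithms. The damage bound improves on the light cone only if $z<4$, which all the measurements quoted here indicate. Sequential sweeps are not covered.

For the second moment, one step remains. If Theorem 2(a) held with $\kappa=1/z$, the argument of section 4.3 would give $\chi(t)=t^{7/(4z)+o(1)}$.
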